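\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\alg}{\textnormal{\sffamily ALG}}
\newcommand{\poly}{\textnormal{\sffamily poly}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\title{Universal Online Contention Resolution by Rehearsal}
\author{Claude}
\date{Autonomous unpublished manuscript}

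\begin{document}

\maketitle

\begin{abstract}
An online contention resolution scheme (OCRS) for a matroid selects an independent subset of a random active set, one element at a time. It is universal if it competes with the best offline scheme for every prior distribution, however correlated. \citet{zhao} proved that an OCRS that may preselect the arrival order can efficiently come within a factor $1-\eps$ of the offline optimum. That proof solves an exponentially large linear program, with estimated coefficients, by the ellipsoid method. We give a short and elementary proof. Our OCRS rehearses the greedy algorithm on a random number of samples, always ordering the elements by increasing success rate so far, and then treats the real input as one more sample. Its analysis consists of expanding a square and applying the Cauchy--Schwarz inequality. The same argument proves Zhao's efficient reduction from universal online contention resolution to the matroid secretary problem.
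\end{abstract}

\section{Introduction}
Let $\M\subseteq 2^{[n]}$ be a matroid, and let $A\subseteq[n]$ be a set of \emph{active} elements drawn from a prior distribution $\D_A$. A contention resolution scheme (CRS), a notion due to \citet{cvz}, chooses an independent subset of $A$. The scheme is \emph{$\alpha$-balanced} if each element, when active, is chosen with probability at least $\alpha$, and a prior that admits such a scheme is \emph{$\alpha$-uncontentious}. An online scheme, or OCRS \citep{fsz}, learns $A$ one element at a time and must decide on each element as it arrives.

Most work on OCRSs concerns product priors, including the recent work on schemes that see the prior only through samples \citep{fszsamples,dln}. \citet{dughmi20} asked for schemes that handle arbitrary correlation: an OCRS is \emph{$(\alpha,\beta)$-universal} if it is $\beta$-balanced for every $\alpha$-uncontentious prior. For random arrival order, \citet{dughmi20,dughmi22} showed that the existence of such schemes is equivalent to the matroid secretary conjecture, which was recently resolved by \citet{singla}.

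\citet{zhao} studied the model in which the OCRS \emph{preselects} the arrival order before it learns anything about $A$. The main theorem of that paper is that, in this model, there is an efficient $(\alpha,(1-\eps)\alpha)$-universal OCRS. The proof follows an approach of \citet{cvz} and \citet{ls}. It writes a linear program (LP) with one variable per permutation, bounds the value of the dual, and uses the ellipsoid method to find polynomially many permutations that suffice. Because the coefficients must be estimated from samples, it also needs a concentration inequality, a union bound over all $n!$ permutations, and an error analysis of both the primal and the dual \citep[Section 5 and Appendix E]{zhao}.

In this work, we prove the same theorem without any of these steps. We retain only two basic facts, the optimality of the greedy algorithm and an immediate consequence of being uncontentious, and we prove both in Section~\ref{sec:prelim}.

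\subsection{Overview of our universal OCRS}
Our OCRS (Algorithm~\ref{alg:main}) proceeds in rounds. For each element, it records the \emph{success rate} $s_i/a_i$, where $s_i$ is the number of rounds in which $i$ has been selected, and $a_i$ is one plus the number of rounds in which $i$ has been active. In each round, it sorts the elements by increasing success rate and runs the greedy algorithm in that order. One round, chosen uniformly among the first $T$, is played on the real input. The earlier rounds are rehearsals on samples.

\begin{theorem}[Informal restatement of Theorem~\ref{thm:main}]\label{thm:intro}
For every $\alpha$-uncontentious prior, Algorithm~\ref{alg:main} selects each element $i$, conditioned on $i$ being active, with probability at least
\[
\alpha-\sqrt{\frac{n(2+\ln T)}{T\cdot\Pr[i\in A]}}.
\]
Hence, for any $\eps>0$, a suitable $T$ makes it a computationally efficient OCRS with preselected order that is $(\alpha,(1-\eps)\alpha)$-universal for all $\alpha\in[0,1]$ at once.
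\end{theorem}

To see why, give element $i$ the weight $w_i=\max\{\alpha-s_i/a_i,0\}$, its current shortfall. Whatever $\alpha$ is, the algorithm visits the elements by decreasing weight, so it collects at least as much weight as the $\alpha$-balanced offline scheme would. This says that the first-order change in the potential $\sum_i a_iw_i^2$ has nonpositive expectation. The second-order changes add up to at most $n$ harmonic sums, so the final shortfalls are small.

Theorem~\ref{thm:intro} recovers Theorems 1.2 and 5.4 of \citet{zhao}, and letting $T\to\infty$ recovers the existence of $(\alpha,\alpha)$-universal OCRSs. (Zhao also analyzes two subsampling schemes with the weaker guarantees $\alpha^2/4$ and $\alpha^2/2$, which we do not revisit.) The number of samples is explicit, and it is nearly linear in $1/p_{\min}$, where $p_{\min}:=\min_i\Pr[i\in A]$. A linear dependence is unavoidable \citep[Proposition B.1]{zhao}.

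The ingredients have precedents outside contention resolution. The potential argument is in the style of the approachability theorem of \citet{blackwell}. Giving priority to whoever is furthest behind a target is the largest-debt-first rule of \citet{hbk}. The closest work is on inventory pooling: \citet{zhong} run that rule on simulated demands and use one of the resulting priority lists at random, and \citet{jwz} develop a general weighted version. We borrow this template. Their debts are measured against prescribed targets, whereas we sort by success rates and normalize the potential to match, so that $\alpha$ appears only in the analysis. The resulting calculation resembles the logarithmic regret bound for following the leader under squared loss \citep[Chapter 3]{cbl}. When all elements are always active, the rehearsals reduce to greedy packing of bases \citep{thorup,hqc}.

\subsection{Replacing greedy with a secretary algorithm}
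The potential argument only needs an online procedure that collects enough weight, and a secretary algorithm is such a procedure. This gives a short proof of Theorem 6.3 of \citet{zhao}, which is the efficient form of a reduction of \citet{dughmi20}.

\begin{theorem}[Informal restatement of Theorem~\ref{thm:secretary}]
For any $\alpha,c,\eps\in(0,1]$, an efficient $c$-competitive matroid secretary algorithm yields an efficient $(\alpha,(1-\eps)c\alpha)$-universal OCRS in the same arrival model.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
We write $y^+:=\max\{y,0\}$ for $y\in\R$, and $w(S):=\sum_{i\in S}w_i$ for $w\in\R^n$ and $S\subseteq[n]$.

\subsection{Matroids}
\begin{definition}[matroid and weighted rank]
A matroid is a nonempty family $\M\subseteq2^{[n]}$ of \emph{independent} sets that is closed under taking subsets and has the exchange property: if $X,Y\in\M$ and $|X|<|Y|$, then $X\cup\{i\}\in\M$ for some $i\in Y\setminus X$. For $w\in\R^n_{\ge0}$, the weighted rank of $A\subseteq[n]$ is $r_{\M,w}(A):=\max\{w(Y)\mid Y\subseteq A,\ Y\in\M\}$.
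\end{definition}

Given an order $\pi$ of $[n]$ and a set $A$, the \emph{greedy algorithm} starts from the empty set, visits the elements in order $\pi$, and adds each element of $A$ that keeps the set independent. We denote its output by $\phi_\pi(A)$. The following fact is classical (see, e.g., \citealp{edmonds}).

\begin{fact}\label{fact:greedy}
If $w\in\R^n_{\ge0}$ is nonincreasing along $\pi$, then $w(\phi_\pi(A))=r_{\M,w}(A)$ for all $A\subseteq[n]$.
\end{fact}
\begin{proof}
Let $Y\subseteq A$ be independent. For each $\theta\ge0$, the set $P=\{i\mid w_i>\theta\}$ is a prefix of $\pi$, so $\phi_\pi(A)\cap P$ is a maximal independent subset of $A\cap P$. By the exchange property, $|\phi_\pi(A)\cap P|\ge|Y\cap P|$. Integrating over $\theta$ gives $w(\phi_\pi(A))\ge w(Y)$.
\end{proof}

\subsection{Contention resolution schemes}
We use the model of \citet{zhao}. For a prior $\D_A$ over subsets of $[n]$, let $x_i:=\Pr_{A\sim\D_A}[i\in A]$ and $p_{\min}:=\min_i x_i$. Elements that are never active are discarded, so $p_{\min}>0$. A CRS is a random map $\phi$, drawn independently of the active set, such that $\phi(A)\subseteq A$ and $\phi(A)\in\M$ for all $A$. It is \emph{$\alpha$-balanced} if $\Pr[i\in\phi(A)\mid i\in A]\ge\alpha$ for all $i$, where $A\sim\D_A$. If such a CRS exists, then $\D_A$ is \emph{$\alpha$-uncontentious} for $\M$. We need the easy direction of a characterization by \citet[Theorem 2.1]{dughmi20}.

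\begin{fact}\label{fact:uncontentious}
If $\D_A$ is $\alpha$-uncontentious for $\M$, then $\E_{A\sim\D_A}[r_{\M,w}(A)]\ge\alpha\cdot\E_{A\sim\D_A}[w(A)]$ for all $w\in\R^n_{\ge0}$.
\end{fact}
\begin{proof}
If $\phi$ is $\alpha$-balanced, then $\E[r_{\M,w}(A)]\ge\E[w(\phi(A))]\ge\sum_i w_i\cdot\alpha x_i=\alpha\cdot\E[w(A)]$.
\end{proof}

\subsubsection*{Online schemes with preselected order}
An \emph{OCRS with preselected order} can test membership in $\M$ in time $t_\M$ and draw a fresh sample from $\D_A$ in time $t_{\D_A}$. It first commits to a possibly random order of $[n]$. An independent active set $A\sim\D_A$ is then revealed in that order, and the OCRS irrevocably accepts or rejects each active element on arrival, keeping the accepted set independent. Its balance is measured over $A$ and all of its own randomness, including its samples. It is \emph{$(\alpha,\beta)$-universal} if it is $\beta$-balanced for every matroid and every $\alpha$-uncontentious prior, and it is \emph{computationally efficient} if it runs in time $\poly(n/p_{\min})\cdot(t_{\D_A}+t_\M)$.

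Arithmetic operations have unit cost. As in \citet[Appendix E]{zhao}, the number of samples may be set using $p_{\min}$. Appendix~\ref{sec:pmin} shows how to do without this knowledge.

\section{An optimal universal OCRS via rehearsal}\label{sec:main}
We first prove a lemma about sequences of random sets, which does not involve matroids, and then apply it to the rounds of our OCRS.

\subsection{Main structural lemma}
Consider $T$ rounds, where round $t$ has a random active set $A_t\sim\D_A$ and a random selected set $X_t\subseteq A_t$. Fix a target $\beta\in[0,1]$. For $t\in[T+1]$ and $i\in[n]$, define the two counters and the shortfall of element $i$ before round $t$ by
\begin{equation}\label{eq:counters}
a_{t,i}:=1+|\{\ell<t\mid i\in A_\ell\}|,\qquad
s_{t,i}:=|\{\ell<t\mid i\in X_\ell\}|,\qquad
w_{t,i}:=\Big(\beta-\frac{s_{t,i}}{a_{t,i}}\Big)^+.
\end{equation}
The lemma says that if each round meets the target on average under the weights $w_t=(w_{t,i})_{i\in[n]}$, then a random round nearly meets it for every element.

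\begin{lemma}\label{lem:main}
Suppose that $\E[w_t(X_t)]\ge\beta\cdot\E[w_t(A_t)]$ for all $t\in[T]$. Let $\tau\in[T]$ be uniformly random and independent of these sets. Then, for all $i\in[n]$,
\[
\Pr[i\in X_\tau\mid i\in A_\tau]\ge\beta-\sqrt{\frac{n(2+\ln T)}{Tx_i}}.
\]
\end{lemma}
\begin{proof}
We track the potential $\Phi_t:=\sum_i a_{t,i}w_{t,i}^2$, which starts at $\Phi_1=n\beta^2\le n$. In round $t$, only the terms with $i\in A_t$ change. For such an element, write $a,s,w$ for $a_{t,i},s_{t,i},w_{t,i}$, and let $z:=\beta-\mathbf 1(i\in X_t)\in[-1,1]$. Since $\beta a-s\le aw$, its term changes from $aw^2$ to
\[
\frac{\big((\beta a-s+z)^+\big)^2}{a+1}\le\frac{(aw+z)^2}{a}\le aw^2+2wz+\frac1a.
\]
Summing over $i\in A_t$ gives
\[
\Phi_{t+1}-\Phi_t\le2\big(\beta\cdot w_t(A_t)-w_t(X_t)\big)+\sum_{i\in A_t}\frac1{a_{t,i}}.
\]
The first term on the right has nonpositive expectation by assumption. Over all $T$ rounds, each element contributes at most $1+\frac12+\dots+\frac1T\le1+\ln T$ to the second term, because its counter $a_{t,i}$ grows by one each time it contributes. Therefore,
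\begin{equation}\label{eq:potential}
\E[\Phi_{T+1}]\le n(2+\ln T).
\end{equation}

Now fix $i$, and write $a,s,w$ for the final values $a_{T+1,i},s_{T+1,i},w_{T+1,i}$. We have $\E[a]=1+Tx_i$ and $\E[s]=T\cdot\Pr[i\in X_\tau]$. Using $s\ge\beta a-aw$ and then the Cauchy--Schwarz inequality $\E[aw]^2\le\E[a]\cdot\E[aw^2]$, we get
\[
\Pr[i\in X_\tau\mid i\in A_\tau]=\frac{\E[s]}{Tx_i}\ge\frac{\E[s]}{\E[a]}\ge\beta-\frac{\E[aw]}{\E[a]}\ge\beta-\sqrt{\frac{\E[aw^2]}{\E[a]}}.
\]
The lemma follows from Ineq.~\eqref{eq:potential}, since $aw^2\le\Phi_{T+1}$ and $\E[a]\ge Tx_i$.
\end{proof}

To choose the number of rounds, we let $T(K):=\lceil4K(1+\ln K)\rceil$ for $K\ge1$. Then
\begin{equation}\label{eq:T}
\frac{2+\ln T}{T}\le\frac1K\qquad\text{for }T=T(K).
\end{equation}
Indeed, the left side decreases in $T\ge1$, and at $T=4K(1+\ln K)$ its numerator is at most $2+\ln4+2\ln K\le4(1+\ln K)$.

\subsection{Constructing the OCRS}
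Algorithm~\ref{alg:main} states our OCRS. The order $\pi_\tau$ is computed from samples alone, and the greedy algorithm decides on each element as it arrives. Thus, this is an OCRS with preselected order.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{Oracles for $\M$ and $\D_A$, an integer $T\ge1$, and $A\sim\D_A$ (revealed online)}
\Output{An independent subset of $A$}
Draw $\tau\in[T]$ uniformly at random, and set $a_i\gets1$ and $s_i\gets0$ for all $i\in[n]$\;
\For{$t=1,\dots,\tau$}{
  Let $\pi_t$ list the elements by increasing $s_i/a_i$, breaking ties by index\;\label{line:sort}
  Let $A_t$ be a fresh sample from $\D_A$ if $t<\tau$, and the real input $A$ if $t=\tau$\;
  $X_t\gets\phi_{\pi_t}(A_t)$\;\label{line:greedy}
  Add $1$ to $a_i$ for each $i\in A_t$, and add $1$ to $s_i$ for each $i\in X_t$\;
}
\Return $X_\tau$\;
\caption{\textsc{Universal-OCRS-by-Rehearsal}}
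\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in $O(T\cdot(t_{\D_A}+n\cdot t_\M+n\log n))$ time. For any $\alpha\in[0,1]$, any matroid $\M$ and any $\alpha$-uncontentious prior $\D_A$ for $\M$, its output $X$ satisfies
\begin{equation}\label{eq:main}
\Pr[i\in X\mid i\in A]\ge\alpha-\sqrt{\frac{n(2+\ln T)}{Tx_i}}\qquad\text{for all }i\in[n].
\end{equation}
In particular, for any $\eps\in(0,1]$, Algorithm~\ref{alg:main} with $T=T(K)$ is $(\alpha,(1-\eps)\alpha)$-universal
\begin{enumerate}[(i)]
\item for a given $\alpha\in(0,1]$, if $K=n/(\alpha^2\eps^2p_{\min})$;
\item for all $\alpha\in[0,1]$ simultaneously, if $K=n^3/(\eps^2p_{\min})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each round sorts $n$ fractions, draws at most one sample and makes at most $n$ membership queries, which gives the runtime.

For the analysis, run the loop for all $T$ rounds on independent samples $A_1,\dots,A_T$. The real input has the same distribution as a fresh sample and is processed in the same way, so $(A,X)$ is distributed as $(A_\tau,X_\tau)$ for an independent uniform $\tau\in[T]$. Define $w_t$ by Eq.~\eqref{eq:counters} with $\beta=\alpha$, and condition on the rounds before $t$. This fixes $w_t$ and $\pi_t$, while $A_t$ still has distribution $\D_A$. Since $y\mapsto(\alpha-y)^+$ is nonincreasing, $w_t$ is nonincreasing along $\pi_t$. Hence, conditionally,
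\begin{align*}
\E[w_t(X_t)]&=\E[r_{\M,w_t}(A_t)]&&\text{(By Fact~\ref{fact:greedy})}\\
&\ge\alpha\cdot\E[w_t(A_t)]&&\text{(By Fact~\ref{fact:uncontentious})}.
\end{align*}
Averaging over the earlier rounds gives the assumption of Lemma~\ref{lem:main}, which yields Ineq.~\eqref{eq:main}.

By Ineq.~\eqref{eq:T}, the loss in Ineq.~\eqref{eq:main} is at most $\sqrt{n/(Kp_{\min})}$. In case (i), this equals $\eps\alpha$, as required. In case (ii), it equals $\eps/n\le\eps\alpha$ provided that $\alpha\ge1/n$. If $0<\alpha<1/n$, then every singleton is independent, because an $\alpha$-balanced CRS sometimes selects each element. The CRS that outputs $A\cap\{j\}$ for a uniformly random $j\in[n]$ then shows that $\D_A$ is $\frac1n$-uncontentious, so we may replace $\alpha$ with $1/n$. The case $\alpha=0$ is trivial.
\end{proof}

If efficiency is not required, the loss disappears.

\begin{corollary}
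For any $\alpha\in[0,1]$ and any $\alpha$-uncontentious prior $\D_A$ for a matroid $\M$, there is a distribution over orders $\pi$ under which $\phi_\pi$ is $\alpha$-balanced.
\end{corollary}
\begin{proof}
For each $T$, the distribution of $\pi_\tau$ is a point of the compact simplex of distributions over orders, and the selection probabilities are linear functions of this point. By Ineq.~\eqref{eq:main}, any limit point as $T\to\infty$ is $\alpha$-balanced.
\end{proof}

\section{From secretary algorithms to universal OCRSs via rehearsal}\label{sec:secretary}
In the \emph{matroid secretary problem}, the elements of a matroid $\M$ carry unknown weights $u\in\R^n_{\ge0}$. An algorithm sees each weight when the element arrives and selects an independent set online. It is \emph{$c$-competitive} if the expected weight of this set is at least $c\cdot r_{\M,u}([n])$ for all $\M$ and $u$. The arrival model determines the order, which may, for example, be fixed, random, or chosen adaptively by the algorithm. As in Zhao's reduction, which estimates selection probabilities by simulation, a run of the algorithm in its arrival model is something we can simulate.

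We state the theorem with Zhao's measure of runtime. For a secretary algorithm $\alg$, let $t_\alg$ be the worst-case time of one run on $\M$ when all weights lie in the grid
\[
W_\eps:=\{0,h,2h,\dots,L\},\qquad\text{where }h:=\frac\eps n\text{ and }L:=h\cdot\left\lceil\frac1{h\cdot p_{\min}}\right\rceil.
\]

\begin{theorem}\label{thm:secretary}
Let $\alpha,c,\eps\in(0,1]$, and let $\alg$ be a $c$-competitive matroid secretary algorithm in any arrival model. Then that model has an $(\alpha,(1-\eps)c\alpha)$-universal OCRS that runs in $O(T(K)\cdot(n+t_\alg+t_{\D_A}))$ time, where $K=n^3/(\alpha^2c^2\eps^2p_{\min})$.
\end{theorem}
\begin{proof}
Let $\beta:=(1-(n-1)h)\cdot c\alpha$. We first describe an online procedure that, given $w\in\R^n_{\ge0}$, selects an independent set $X\subseteq A$ with
\begin{equation}\label{eq:response}
\E[w(X)]\ge\beta\cdot\E[w(A)]\qquad\text{for }A\sim\D_A.
\end{equation}
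If $w=0$, it selects nothing. Otherwise, since Ineq.~\eqref{eq:response} is invariant under scaling $w$, we may assume that $\max_iw_i=L$. Then $\E[w(A)]\ge L\cdot p_{\min}\ge1$. Round $w$ down to $u\in W_\eps^n$. This changes at most $n-1$ coordinates, each by at most $h$. Following \citet{dughmi20}, we present each arriving element $i$ to $\alg$ with weight $u_i\cdot\mathbf 1(i\in A)$, and we accept the active elements that $\alg$ accepts. We have
\begin{align*}
\E[w(X)]\ge\E[u(X)]&\ge c\cdot\E[r_{\M,u}(A)]&&\text{(Since $\alg$ is $c$-competitive)}\\
&\ge c\alpha\cdot\E[u(A)]&&\text{(By Fact~\ref{fact:uncontentious})}\\
&\ge c\alpha\cdot\big(\E[w(A)]-(n-1)h\big)&&\text{(By the choice of $u$)}\\
&\ge\beta\cdot\E[w(A)]&&\text{(Since $\E[w(A)]\ge1$)}.
\end{align*}

Now run Algorithm~\ref{alg:main} with $T=T(K)$, but in place of Lines~\ref{line:sort} and~\ref{line:greedy}, obtain $X_t$ by applying this procedure to $A_t$, with fresh randomness and the weights $w_t$ of Eq.~\eqref{eq:counters}. Only round $\tau$ uses the real input, so this is an OCRS in the arrival model of $\alg$, and it has the claimed runtime. As in the proof of Theorem~\ref{thm:main}, we extend the run to $T$ rounds and apply Ineq.~\eqref{eq:response} conditioned on the earlier rounds to verify the assumption of Lemma~\ref{lem:main}. By that lemma and Ineq.~\eqref{eq:T}, each element is selected, conditioned on being active, with probability at least
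\[
\beta-\sqrt{\frac{n}{Kp_{\min}}}=\beta-h\cdot c\alpha=(1-\eps)c\alpha.\qedhere
\]
\end{proof}

\appendix

\section{Choosing the number of rounds from samples}\label{sec:pmin}
Theorem~\ref{thm:main} uses $p_{\min}$ only to set $T$. If the runtime is measured in expectation, the two oracles alone are enough.

\begin{proposition}
Let $\eps\in(0,1]$. Draw samples until every element has appeared, and let $N$ be their number. Then run Algorithm~\ref{alg:main} on fresh samples with $T=T(4n^3N/\eps^2)$. This OCRS is $(\alpha,(1-\eps)\alpha)$-universal for all $\alpha\in[0,1]$, and its expected runtime is $\poly(n/(\eps p_{\min}))\cdot(t_{\D_A}+t_\M)$.
\end{proposition}
\begin{proof}
Conditioned on $N$, the loss for element $i$ in Ineq.~\eqref{eq:main} is at most $\frac{\eps}{2n}(Nx_i)^{-1/2}$ by Ineq.~\eqref{eq:T}. The event $Nx_i\le y$ requires $i$ to appear among the first $\lfloor y/x_i\rfloor$ samples, so it has probability at most $y$. Hence
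\[
\E\big[(Nx_i)^{-1/2}\big]\le\int_0^\infty\min\{1,\theta^{-2}\}\,d\theta=2.
\]
Since $N$ is independent of the real input, the overall loss is at most $\eps/n$, and we conclude as in case (ii) of Theorem~\ref{thm:main}. For the runtime, $N$ is the maximum of $n$ geometric random variables with parameters $x_i$, so $\E[N^2]\le2n/p_{\min}^2$. The bound follows because $T(K)=O(K^2)$.
\end{proof}

\end{document}
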